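\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Rational idempotents from one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

When a finite group $G$ acts on an abelian variety, each decomposition
of $1\in\Q[G]$ into primitive orthogonal idempotents splits the variety
up to isogeny. The character table gives only the central idempotents.
A complex irreducible representation $V$, written in matrices over a
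field of definition $L$, gives primitive idempotents
$\ell_1,\ldots,\ell_n$, but their coefficients lie in $L$.

Carocca and Rodr\'\i guez showed how to pass from these to primitive
rational idempotents, for every $G$ and every Schur index $m$. Their
theorem \cite[Theorem 3.3]{CR} says that $n/m$ of the left ideals
$L[G]\,\ell_j$ have generators whose Galois conjugates form a complete
system of orthogonal idempotents. The purpose of this note is to give a
simpler proof of that theorem and of its two corollaries.

The proof rests on the following recipe. Let $T:L[G]\to\Q[G]$ be the
field trace, taken coefficient by coefficient, and let $e_{\W}$ be the
central idempotent of $\Q[G]$ belonging to $V$. Solve the linear
equation
$$ T(u)=e_{\W} $$
in the matrix algebra $L[G]\,\ell_1\oplus\cdots\oplus L[G]\,\ell_n$,
using as few nonzero columns $u\ell_j$ as possible. Then the nonzero
columns are the required generators, and their traces are the required
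rational idempotents.

For groups whose rational irreducible representations are absolutely
irreducible, the isogeny decomposition goes back to Donagi \cite{D} and
M\'erindol \cite{M}. Lange and Recillas \cite{LRe} obtained it for all
groups, and the book \cite{LRo} gives an account of the theory.
Primitive rational idempotents have also been built from subgroups: in
\cite{JOR} for nilpotent groups, and in \cite{BGO} and \cite{BG} for
generalized strongly monomial characters whose Schur index is one or a
prime. Those constructions start from different data and cover special
classes of characters. The only earlier proof of the general theorem
that we have found is the one in \cite{CR}.

That proof studies the Galois orbits of the ideals $L[G]\,\ell_j$. It
shows that the sum over each orbit is direct, by descending
Galois-stable ideals to the character field $K$. It then adjoins orbits
inductively until they fill the matrix algebra, and proves that the
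resulting components of the identity are conjugate. Finally it passes
from $L$ to $K$ and from $K$ to $\Q$, with a separate primitivity
argument each time.

Here no sum of conjugate ideals has to be analyzed, and no descent of
ideals is used. All the orthogonality relations are read off from one
identity, $T(x)\,u=x$, and the results over $L$, $K$ and $\Q$ come out
together. Nor does the argument need $L$ to be Galois over $K$ or over
$\Q$, as it is taken to be in \cite{CR}.

The idempotents themselves are those of \cite{CR}, and our ingredients
are classical. Proposition \ref{prop:irr} is a form of Schur's
description of the rational irreducible representations. The minimality
argument is the usual way to extract a direct sum from a sum of
irreducible modules. The passage from a trace identity to orthogonality
imitates the proof of the relations
$\sum_i\sigma(b_i)\,b_i^*=\delta_{\sigma,1}$ for trace-dual bases of a
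field extension (compare \cite{CHR}). Our contribution is the
observation that these reduce the theorem to the equation
$T(u)=e_{\W}$.

Section \ref{sec:pre} sets up the notation, and Section \ref{sec:main}
contains the whole proof. For completeness, Sections \ref{sec:inv} and
\ref{sec:ab} recover the results of \cite{CR} on idempotents invariant
under a subgroup and on the decomposition of intermediate Jacobians and
Prym varieties. There we use the standard comparison of idempotents
found in \cite{KR} and \cite{LRe}, and claim no new idea. An appendix
works out a small example.

\section{Preliminaries}
\label{sec:pre}

The representation theory recalled here is in \cite{CuR} and \cite{S}.

Let $V$ be a complex irreducible representation of a finite group $G$,
of dimension $n$. Let $\chi$ be its character and $K$ the field
generated by the values of $\chi$, which is Galois over $\Q$. The
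\emph{Schur index} $m$ is the least positive integer such that $mV$ can
be realized over $K$. There are fields $L\subset\C$ with $[L:K]=m$ over
which $V$ can be realized, and we fix any one of them.

The element
$$ e_V=\frac{n}{|G|}\sum_{g\in G}\chi(g^{-1})\,g\ \in K[G] $$
is a central idempotent, and $L[G]\,e_V$ is isomorphic to the algebra of
$n\times n$ matrices over $L$. The conjugates $\varphi(e_V)$, for
$\varphi\in\Gal(K/\Q)$, belong to distinct irreducible characters, so
they are pairwise orthogonal. Their sum $e_{\W}$ is the central
idempotent of the rational irreducible representation $\W$ associated
to $V$.

Let $\ell_1,\ldots,\ell_n$ be any primitive orthogonal idempotents of
$L[G]$ with sum $e_V$. One choice is
$\ell_j=\frac{n}{|G|}\sum_g r_{jj}(g^{-1})\,g$, where $(r_{ik})$ is a
matrix form of $V$ over $L$. Then
$$ L[G]\,e_V=J_1\oplus\cdots\oplus J_n\ ,\qquad J_j=L[G]\,\ell_j\ , $$
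and each $J_j$ is a minimal left ideal, of dimension $n$ over $L$. The
component in $J_j$ of an element $x$ is $x\ell_j$. We call
$\{j: x\ell_j\neq0\}$ the \emph{support} of $x$.

Let $\Sigma$ be the set of field embeddings $L\to\C$, let $1\in\Sigma$
be the inclusion, and let $\Sigma_K$ consist of the $m$ embeddings that
fix $K$. In the Galois case, $\Sigma=\Gal(L/\Q)$ and
$\Sigma_K=\Gal(L/K)$. We will use Dedekind's lemma
\cite[Chapter VI, \S4]{La}: the elements of $\Sigma$, as functions on
$L$, are linearly independent over $\C$.

Acting on coefficients, each $\sigma\in\Sigma$ gives an injective ring
homomorphism $L[G]\to\C[G]$. The trace
$$ T=\sum_{\sigma\in\Sigma}\sigma\ :\ L[G]\longrightarrow\Q[G] $$
is a homomorphism of left $\Q[G]$-modules. Each
$\varphi\in\Gal(K/\Q)$ has $m$ extensions in $\Sigma$, and
$\sigma(x)=\sigma(x)\,\sigma(e_V)$ for $x\in L[G]\,e_V$. Hence, for such
$x$,
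\begin{equation}
\label{eq:trace}
T(e_V)=m\,e_{\W}\ ,\qquad T(x)\,e_{\W}=T(x)\ ,\qquad
T(x)\,e_V=\sum_{\tau\in\Sigma_K}\tau(x)\ .
\end{equation}

\section{The construction of primitive idempotents by the trace}
\label{sec:main}

The minimality of the Schur index is used only in the following fact.

\begin{prop}
\label{prop:irr}
Each $J_j$ is irreducible as a $\Q[G]$-module. That is,
$\Q[G]\,y=J_j$ for every nonzero $y\in J_j$.
\end{prop}

\begin{proof}
Let $M=\Q[G]\,y$. The sum of the conjugacy class $C$ of an element $g$
acts on $J_j$ as the scalar $|C|\,\chi(g)/n$. These scalars generate $K$
as a $\Q$-algebra, so $M$ is a $K[G]$-module. Since $e_V$ acts on it as
the identity, $M$ realizes a nonzero multiple of $V$ over $K$. By the
definition of $m$, we get $\dim_K M\geq mn=\dim_K J_j$.
\end{proof}

Now consider the equation
\begin{equation}
\label{eq:main}
T(u)=e_{\W}\ ,\qquad u\in L[G]\,e_V\ .
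\end{equation}
By (\ref{eq:trace}) it has the solution $e_V/m$. It therefore has a
\emph{minimal} solution, by which we mean one whose support does not
properly contain the support of another solution.

\begin{thm}
\label{thm:main}
Let $u$ be a minimal solution of (\ref{eq:main}), let $S$ be its
support, and put $u_s=u\ell_s$ for $s\in S$. Then $S$ has $n/m$
elements, and:
\begin{enumerate}
\item For $s\in S$ and $\sigma\in\Sigma$, the element $\sigma(u_s)$ is a
primitive idempotent of $\sigma(L)[G]$ that generates the left ideal
$\sigma(J_s)$.
\item $\sigma(u_s)\,\sigma'(u_t)=0$ whenever
$(\sigma,s)\neq(\sigma',t)$.
\item We have
$$ e_{\W}=\sum_{s\in S}\sum_{\sigma\in\Sigma}\sigma(u_s)
\qquad\text{and}\qquad
e_V=\sum_{s\in S}\sum_{\tau\in\Sigma_K}\tau(u_s)\ . $$
In particular, if $L/K$ is Galois, then $L[G]\,e_V$ is the direct sum of
the left ideals $L[G]\,\tau(u_s)$, for $s\in S$ and $\tau\in\Gal(L/K)$.
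\end{enumerate}
\end{thm}

\begin{proof}
Put $J=\bigoplus_{s\in S}J_s$, a left ideal containing $u$.

First, $T$ is injective on $J$. Suppose that $x\in J$ has $T(x)=0$ and
$x\ell_s\neq0$ for some $s\in S$. Proposition \ref{prop:irr} gives
$a\in\Q[G]$ with $a\,x\ell_s=u\ell_s$. Then $u-ax$ is a solution of
(\ref{eq:main}) supported in $S\setminus\{s\}$, contrary to minimality.

For $x\in J$, the element $T(x)\,u$ lies in $J$, and its trace is
$T(x)\,T(u)=T(x)\,e_{\W}=T(x)$. By injectivity,
\begin{equation}
\label{eq:key}
T(x)\,u=x\qquad\text{for all }x\in J\ .
\end{equation}

Take $x=\lambda u_s$ with $\lambda\in L$, and multiply on the right by
$\ell_t$, where $s,t\in S$. This gives
$$ \sum_{\sigma\in\Sigma}\sigma(\lambda)\,\sigma(u_s)\,u_t
   =\lambda\,\delta_{st}\,u_s\qquad\text{for all }\lambda\in L\ . $$
Dedekind's lemma, applied to the coefficient of each $g\in G$, yields
\begin{equation}
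\label{eq:orth}
u_s\,u_t=\delta_{st}\,u_s\ ,\qquad\text{and}\qquad
\sigma(u_s)\,u_t=0\ \text{ for }\sigma\neq1\ .
\end{equation}

The assertions can now be read off. The element $u_s$ is a nonzero
idempotent in the minimal left ideal $J_s$, so it generates $J_s$ and is
primitive. Applying $\sigma$ gives (1). For (2), extend $\sigma'$ to an
automorphism $\gamma$ of $\overline{\Q}$. Then $\gamma^{-1}$ carries
$\sigma(u_s)\,\sigma'(u_t)$ to $(\gamma^{-1}\sigma)(u_s)\,u_t$, which
vanishes by (\ref{eq:orth}). The first equality in (3) is
$T(u)=e_{\W}$, and by (\ref{eq:trace}) the second is its product with
$e_V$.

Finally, by (1)--(3) the algebra $\C[G]\,e_V$, of dimension $n^2$, is
the direct sum of the $m\,|S|$ left ideals $\C[G]\,\tau(u_s)$, each of
dimension $n$. So $|S|=n/m$.
\end{proof}

When $\Sigma_K=\Gal(L/K)=\{\tau_1=1,\ldots,\tau_m\}$, this is
\cite[Theorem 3.3]{CR}, with $\tau_h(u_s)$ in the role of the element
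called $u_s^h$ there. The next statement contains
\cite[Corollaries 3.5 and 3.6]{CR}.

\begin{cor}
\label{cor:rat}
For $s\in S$ put
$$ k_s=\sum_{\tau\in\Sigma_K}\tau(u_s)\ ,\qquad
   f_s=T(u_s)=\sum_{\varphi\in\Gal(K/\Q)}\varphi(k_s)\ . $$
Then the $k_s$ are primitive orthogonal idempotents of $K[G]$ with sum
$e_V$, and the $f_s$ are primitive orthogonal idempotents of $\Q[G]$
with sum $e_{\W}$.
\end{cor}

\begin{proof}
By the theorem, both families consist of nonzero orthogonal idempotents
with the stated sums. The left ideal
$\Q[G]\,f_s=T(\Q[G]\,u_s)=T(J_s)$ is a nonzero image of an irreducible
$\Q[G]$-module. Hence it is minimal, and $f_s$ is primitive. As $J_s$ is
also irreducible over $K[G]$, the same argument applies to $k_s$ with
the trace from $L$ to $K$.
\end{proof}

\begin{rem}
One Gaussian elimination over $\Q$ finds a minimal solution. List
$\Q$-bases of $J_1,\ldots,J_n$ in this order, write (\ref{eq:main}) as
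$|G|$ linear equations in the coordinates of $u$, and set the free
unknowns equal to zero.

Indeed, $\{x\in J_j: T(x)\in T(J_1+\cdots+J_{j-1})\}$ is a
$\Q[G]$-submodule of $J_j$, so it is $0$ or $J_j$. Thus the unknowns
belonging to $J_j$ are either all pivots or all free. The map $T$ is
injective on the sum of the $J_j$ of the first kind. The solution found
is therefore the only one in that sum, and so it is minimal.
\end{rem}

\begin{rem}
Every family of $n/m$ idempotents with the properties in Theorem
\ref{thm:main} comes from a minimal solution. Its sum solves
(\ref{eq:main}) and has a support of $n/m$ elements, and by the theorem
no solution has a smaller support.
\end{rem}

\section{Rational idempotents attached to a subgroup}
\label{sec:inv}

Extend $\chi$ linearly to $\Q[G]$, and let $f$ be one of the $f_s$. If
$q$ is any primitive idempotent of the simple algebra $\Q[G]\,e_{\W}$,
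then the left ideals $\Q[G]\,q$ and $\Q[G]\,f$ both afford $\W$. An
isomorphism between them and its inverse are right multiplications by
elements
\begin{equation}
\label{eq:equiv}
a\in q\,\Q[G]\,f\ ,\quad b\in f\,\Q[G]\,q\ ,\qquad\text{with}\quad
ab=q\ ,\quad ba=f\ .
\end{equation}

\begin{prop}
\label{prop:count}
For every idempotent $p\in\Q[G]$, the element $p\,e_{\W}$ is a sum of
$\chi(p)/m$ primitive orthogonal idempotents of $\Q[G]\,e_{\W}$.
\end{prop}

\begin{proof}
Write $p\,e_{\W}$ as a sum of $d\geq0$ such idempotents. By
(\ref{eq:equiv}), $\chi$ takes the value $\chi(f)$ on each of them, so
$\chi(p)=\chi(p\,e_{\W})=d\,\chi(f)$. For $p=1$ we may take $d=n/m$ by
Corollary \ref{cor:rat}, whence $\chi(f)=m$.
\end{proof}

For a subgroup $H$ of $G$, put $p_H=\frac1{|H|}\sum_{h\in H}h$. The left
ideal $\Q[G]\,p_H$ affords the permutation representation $\rho_H$ of
$G$ on $G/H$. We obtain \cite[Theorem 4.4]{CR}.

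\begin{cor}
The element $f_H=p_H\,e_{\W}$ satisfies $f_H^2=f_H$ and
$h\,f_H=f_H=f_H\,h$ for all $h\in H$. The left ideal $\Q[G]\,f_H$ is a
sum of $\dim V^H/m$ copies of $\W$. Moreover, the conditions $f_H=0$,
$V^H=0$ and $\langle\rho_H,\W\rangle=0$ are equivalent.
\end{cor}

\begin{proof}
The identities hold for $p_H$, and $e_{\W}$ is a central idempotent.
Since $p_H$ projects $V$ onto $V^H$, we have $\chi(p_H)=\dim V^H$, and
Proposition \ref{prop:count} gives the number of copies. The last
assertion follows because $\Q[G]\,f_H$ is the $\W$-isotypical component
of $\Q[G]\,p_H$.
\end{proof}

\section{An application: Isogeny decompositions}
\label{sec:ab}

Let $G$ act on a complex abelian variety $A$. For $p\in\Q[G]$, let
$\Image(p)\subseteq A$ be the image of any nonzero integer multiple of
$p$ that lies in $\mathbb{Z}[G]$.

Let $\W_1,\ldots,\W_r$ be the rational irreducible representations of
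$G$, with $\W_1$ trivial. For each $i$ choose an associated complex
irreducible representation $V_i$, with character $\chi_i$ and Schur
index $m_i$. Let $B_i$ be the image of one of the idempotents $f_s$ that
Corollary \ref{cor:rat} gives for $V_i$.

\begin{prop}
\label{prop:image}
For every idempotent $p\in\Q[G]$ there are isogenies
$$ \Image(p\,e_{\W_i})\sim B_i^{\chi_i(p)/m_i}\qquad\text{and}\qquad
   \Image(p)\sim\prod_{i=1}^r B_i^{\chi_i(p)/m_i}\ . $$
\end{prop}

\begin{proof}
Work with abelian varieties up to isogeny. The image of a sum of
orthogonal idempotents is the product of their images. The elements $a$
and $b$ of (\ref{eq:equiv}) are mutually inverse maps between
$\Image(f)$ and $\Image(q)$. Now apply Proposition \ref{prop:count} to
each term of $p=\sum_i p\,e_{\W_i}$.
\end{proof}

The case $p=1$ is the decomposition of $A$ due to Lange and Recillas
\cite{LRe}.

\subsection{The case of Jacobians and Prym varieties}

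Let $G$ be a group of automorphisms of a smooth projective curve $X$,
take $A=JX$, and write $\pi_H:X\to X_H=X/H$ for the quotient by a
subgroup $H$. For $H\subseteq N$, the Prym variety $P(X_H/X_N)$ is the
identity component of the kernel of the norm map of $\psi:X_H\to X_N$.
We recover \cite[Proposition 5.2 and Corollary 5.4]{CR}.

\begin{cor}
For subgroups $H\subseteq N\subseteq G$ we have
$\Image(p_H)=\pi_H^*(JX_H)$ and
$\Image(p_H\,e_{\W_i})\sim B_i^{\dim V_i^H/m_i}$. Moreover
$B_1\sim JX_G$, and
$$ JX_H\sim\prod_{i=1}^r B_i^{\dim V_i^H/m_i}\ ,\qquad
   P(X_H/X_N)\sim\prod_{i=2}^r B_i^{(\dim V_i^H-\dim V_i^N)/m_i}\ . $$
\end{cor}

\begin{proof}
On divisors one sees that $\pi_H^*\Nm_{\pi_H}=|H|\,p_H$ and
$\Nm_{\pi_H}\pi_H^*=|H|$. So $\pi_H^*$ is an isogeny from $JX_H$ onto
$\Image(p_H)$, and likewise for $N$ and $G$. Since
$\Nm_{\pi_N}=\Nm_\psi\Nm_{\pi_H}$, we also get
$$ |N|\,p_N\circ\pi_H^*=|H|\,\pi_N^*\circ\Nm_\psi\ . $$
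Hence $\pi_H^*$ carries $P(X_H/X_N)$ onto the identity component of the
kernel of $|N|\,p_N$ on $\Image(p_H)$. As $p_Hp_N=p_Np_H=p_N$, this
component is the image of the idempotent $p_H-p_N$. It remains to apply
Proposition \ref{prop:image} to $p_G$, $p_H$ and $p_H-p_N$.
\end{proof}

\appendix
\section{An example}

Let $G$ be the quaternion group of order $8$ and $V$ its irreducible
representation of dimension two. Then $K=\Q$ and $m=2$, and
$\Q[G]\,e_{\W}$ is the algebra of rational Hamilton quaternions. We
write its usual basis as $1,\mathbf{i},\mathbf{j},\mathbf{k}$, where $1$
stands for $e_{\W}=e_V$. Take $L=\Q(l)$ with $l^2=-2$, and let
$\tau(l)=-l$. Since $(\mathbf{i}+l\,\mathbf{j})^2=1$, we may start from
$$ \ell_1=\tfrac12\,(1+\mathbf{i}+l\,\mathbf{j})\ ,\qquad
   \ell_2=1-\ell_1\ . $$

The trace $T(\ell_1)=1+\mathbf{i}$ is not an idempotent, so $\ell_1$
itself will not serve. The solution of $T(u)=1$ supported on $\{1\}$ is
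$$ u_1=(1+\mathbf{i})^{-1}\,\ell_1
      =\tfrac12+\tfrac{l}{4}\,(\mathbf{j}-\mathbf{k})\ . $$
From $(\mathbf{j}-\mathbf{k})^2=-2$ one checks that $u_1^2=u_1$. Its
conjugate is $\tau(u_1)=1-u_1$, as Theorem \ref{thm:main} predicts.

\end{document}
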